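\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[Elliptic face models of types $E_6$ and $E_7$]
{Elliptic solutions of the star-triangle relation for the root systems $E_6$ and $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula, in terms of theta functions, for a solution of the star-triangle relation (the dynamical Yang--Baxter equation) attached to arbitrary minuscule weights of a simply laced root system. It yields explicit solvable face models of types $E_6^{(1)}$ and $E_7^{(1)}$, both unrestricted and restricted to any level. In type $A$, the formula contains the matrix of Frobenius' determinant. The proof uses only quasi-periodicity and the location of zeroes and poles.
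\end{abstract}

\maketitle

\section{Introduction}

Many theta function identities on root systems can be traced to the star-triangle relation of statistical mechanics. Elliptic hypergeometric series were found by Frenkel and Turaev \cite{FT} among its solutions. Another example is the matrix
\begin{equation}\label{frob}
\left(\frac{[x_i-y_j+v]}{[v][x_i-y_j]}\right)_{1\le i,j\le n},
\end{equation}
where $[z]$ is the odd Jacobi theta function. Its determinant was computed by Frobenius \cite{Fr}, and for $y_j=x_j+\eta$ it is the main ingredient of Hasegawa's elliptic $L$-operator \cite{H}. Rosengren and Schlosser \cite{RS} placed Frobenius' evaluation in a collection of determinant formulas, covering the seven infinite families of reduced affine root systems. They left the exceptional root systems aside.

The list of explicit elliptic solutions of the star-triangle relation has a similar gap. Baxter's solution \cite{B}, restricted by Andrews, Baxter and Forrester \cite{ABF}, is of type $A_1^{(1)}$. Jimbo, Miwa and Okado \cite{JMO} found solutions of types $A_n^{(1)}$, $B_n^{(1)}$, $C_n^{(1)}$ and $D_n^{(1)}$, from which others arise by fusion \cite{JKMO}. Kuniba \cite{Ku} added the twisted types $A_n^{(2)}$, and Kuniba and Suzuki \cite{KS} the type $G_2^{(1)}$. For $E_6$ and $E_7$, trigonometric solutions have long been available, see for instance \cite{ZGB}. Elliptic ones are known to exist from general constructions: as connection matrices of difference equations \cite{FR}, through infinite products in quantum affine algebras \cite{JKOS}, and as transition matrices between stable envelopes \cite{AO}. However, we know of no closed formula for their Boltzmann weights.

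In this paper we give such a formula, \eqref{B} below. It applies to any two minuscule weights of any simply laced root system, and our main result, Theorem \ref{main}, says that it solves the star-triangle relation. For $E_6$, each Boltzmann weight is a single quotient of theta functions or a sum of $8$ such quotients. For $E_7$, the number of terms is $1$, $10$ or $270$. The same formula covers the half-spin weights of $D_n$ and all fundamental weights of $A_n$. The models can be restricted to dominant heights of any given level.

For $E_7$, the star-triangle relation involves matrices of size up to $435\times 435$, and we do not verify it entry by entry. We show instead that the weights respect certain conditions along the root hyperplanes. If the two sides of the relation were different, the first non-zero Taylor coefficient of their difference, with respect to the step length $\eta$, would have no poles. Quasi-periodicity then forces it to vanish. This is a matrix version of the identification of factors used in \cite{RS}.

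The argument is self-contained, but it borrows several ideas. The recursion in Proposition \ref{zp} extends Korepin's recursion \cite{Ko} for the domain wall partition function, whose elliptic version is studied in \cite{PRS,R}. The conditions along root hyperplanes are modelled on the equivariant cohomology of the affine Grassmannian \cite{BF}. They are related to the residue conditions of \cite{GKV} and the resonance relations of \cite{FV}. The final vanishing argument was suggested by the scarcity of sections of evaluation bundles on the stack of principal bundles, cf.\ \cite{T}.

The root systems $E_8$ and $F_4$ have no minuscule weights, and we obtain nothing for them. Moreover, we do not prove that our solutions are gauge equivalent to those of \cite{FR,JKOS,AO}, although we expect this.

Section \ref{secpre} fixes notation and collects facts on minuscule weights. In Section \ref{secz} we introduce the theta functions from which the weights are built. The weights and the main theorem are given in Section \ref{secb}, and the theorem is proved in Section \ref{secpf}. Section \ref{secex} treats special cases and the restricted models.

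\section{Preliminaries}\label{secpre}

\subsection{Theta functions}

Fix $\tau$ in the upper half-plane. Put $p=e^{2\pi i\tau}$, $\Gamma=\mathbb Z+\tau\mathbb Z$ and
$$[z]=e^{-\pi iz}\prod_{j=0}^\infty(1-p^je^{2\pi iz})(1-p^{j+1}e^{-2\pi iz}).$$
This function is entire and odd, its zeroes are simple and form the lattice $\Gamma$, and
$$[z+1]=-[z],\qquad [z+\tau]=-e^{-\pi i\tau-2\pi iz}[z].$$
Scalar parameters are generic unless otherwise stated.

Let $R$ be an irreducible simply laced root system spanning a Euclidean space $V$, with $\ip\alpha\alpha=2$ for all roots. We write $Q$ and $P$ for the root and weight lattices, $W$ for the Weyl group and $s_\alpha$ for the reflections. For $x\in V_{\mathbb C}$, we put $x_\alpha=\ip\alpha x$.

\begin{Definition}
A meromorphic function $f$ on $V_{\mathbb C}$ has multiplier $\zeta\in V_{\mathbb C}$ if
\begin{equation}\label{mult}
f(x+\xi)=f(x),\qquad f(x+\tau\xi)=e^{-2\pi i\ip\zeta\xi}f(x),\qquad \xi\in P.
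\end{equation}
\end{Definition}

For example, if $0\neq\delta\in Q$, then $[x_\delta+a]/[x_\delta+b]$ has multiplier $(a-b)\delta$. Multipliers add under multiplication and are not affected by translating $x$.

\begin{Lemma}\label{liou}
Let $H$ be $V_{\mathbb C}$ or a hyperplane on which a root is constant. Let $f$ be holomorphic on $H$ and satisfy \eqref{mult} for all $\xi\in P$ parallel to $H$. If $\ip\zeta\xi\notin\Gamma$ for one such $\xi$, then $f=0$. If $\zeta=0$, then $f$ is constant.
\end{Lemma}

\begin{proof}
Expand $f$ in a Fourier series. If $e^{2\pi i\ip mx}$ occurs, then $\ip m\xi\in\mathbb Z$ and $\tau\ip m\xi+\ip\zeta\xi\in\mathbb Z$ for all $\xi$ under consideration. Both claims follow.
\end{proof}

A vector $\delta\in Q$ with $\ip\delta\delta\in\{2,4\}$ is primitive, so $\ip\delta P=\mathbb Z$. Hence a function with a multiplier that has no pole along $x_\delta=0$ has none along $x_\delta\in\Gamma$. Similarly, two independent roots $\alpha$ and $\beta$ span a primitive sublattice of $Q$, since the lattices $A_2$ and $A_1\oplus A_1$ have no larger even overlattices. The same remark therefore applies to poles along $x_\beta\in\Gamma$ within a hyperplane where $x_\alpha$ is constant. We use these facts without further mention.

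\subsection{Minuscule weights}

A non-zero weight $\mu$ is \emph{minuscule} if $|\ip\mu\alpha|\le1$ for all roots $\alpha$. Its $W$-orbit is called a minuscule orbit, and the dominant element of this orbit is a fundamental weight. For roots $\alpha$ and $\beta$,
\begin{equation}\label{acute}
\ip\mu\alpha=\ip\mu\beta=1\quad\Longrightarrow\quad\ip\alpha\beta\ge0,
\end{equation}
since $\alpha+\beta$ can be neither zero nor a root.

A \emph{path} is a finite sequence of minuscule weights, called its steps. Fix two minuscule orbits $\Lambda_1$ and $\Lambda_2$. For $\lambda\in\Lambda_1+\Lambda_2$, let $R_\lambda=R\cap\lambda^\perp$, with Weyl group $W_\lambda$.

\begin{Lemma}\label{trans}
The group $W_\lambda$ acts transitively on the paths $(\mu,\nu)\in\Lambda_1\times\Lambda_2$ with sum $\lambda$. At most one irreducible component of $R_\lambda$ is not orthogonal to their steps.
\end{Lemma}

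\begin{proof}
We may assume that $\lambda$ is dominant, so that $R_\lambda$ is generated by simple roots. Acting by $W_\lambda$, we make $\mu$ dominant for $R_\lambda$. The remaining simple roots satisfy $\ip\mu\alpha\ge\ip\lambda\alpha-1\ge0$. Thus $\mu$ is the dominant element of $\Lambda_1$, and it is orthogonal to all simple roots but one.
\end{proof}

We denote this component by $S_\lambda$ and its Coxeter number by $h_\lambda$. If there is no such component, we put $S_\lambda=\emptyset$ and $h_\lambda=0$.

A \emph{face} is a pair $(\pi',\pi)$ of paths
$$\pi=(\mu,\nu)\in\Lambda_1\times\Lambda_2,\qquad \pi'=(\nu',\mu')\in\Lambda_2\times\Lambda_1$$
with the same sum $\lambda$. To a face we attach the data
$$N=\{\gamma\in R_\lambda:\ip\mu\gamma=1\},\qquad N'=\{\gamma\in R_\lambda:\ip{\nu'}\gamma=1\},$$
$$J=N\cap N',\qquad \sigma=\mu-\mu'=\nu'-\nu.$$
This notation is kept throughout. By Lemma \ref{trans}, $|N|=|N'|$.

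\begin{Lemma}\label{comb}
Every face has the following properties.
\begin{enumerate}
\item[(a)] We have $\sum_{\gamma\in N}\gamma+\sum_{\gamma\in N'}\gamma=h_\lambda\sigma$.
\item[(b)] For $\beta\in J$, passing to the face $(\pi',s_\beta\pi)$ replaces $J$ by $J\cap\beta^\perp$ and $\sigma$ by $\sigma-\beta$. Every maximal orthogonal subset of $J$ has sum $\sigma$, and hence has $k=\ip\sigma{\nu'}$ elements.
\item[(c)] For $\alpha\in J$, the paths $\pi_+=(\mu,\nu+\alpha)$ and $\pi'_+=(\nu',\mu'+\alpha)$ form a face with sum $\lambda+\alpha$. Its data are $N\cap\alpha^\perp$, $N'\cap\alpha^\perp$, $J\cap\alpha^\perp$ and $\sigma-\alpha$. Moreover, $\gamma\mapsto\alpha-\gamma$ is a bijection from $N'\setminus(J\cup\alpha^\perp)$ to $N\setminus(J\cup\alpha^\perp)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The left-hand side is $\frac12\sum_{\gamma\in S_\lambda}\ip\sigma\gamma\gamma$. This equals $h_\lambda\sigma$, since $\sigma$ lies in the span of the irreducible simply laced system $S_\lambda$.

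(b) If $\gamma\in N'$, then $\ip\beta\gamma\ge0$ by \eqref{acute}. Thus $\ip{\mu-\beta}\gamma=1$ if and only if $\gamma\in J\cap\beta^\perp$. It remains to see that $J=\emptyset$ implies $\sigma=0$. Choose positive roots in $R_\lambda$ such that $\mu$ is dominant, and such that $\mu'$ is dominant for $R_\lambda\cap\mu^\perp$. If $J=\emptyset$, then $\mu'$ is dominant for all of $R_\lambda$, so $\mu'=\mu$ by Lemma \ref{trans}.

(c) Suppose that $\ip\mu\gamma=1$ and $\ip{\nu+\alpha}\gamma=-1$. Both $\mu$ and $\nu+\alpha=s_\alpha\nu$ have scalar product $1$ with $\alpha$, so \eqref{acute} gives $\ip\alpha\gamma\ge0$ and $\ip\alpha\gamma\le0$. Hence the new $N$ is $N\cap\alpha^\perp$, and similarly for $N'$. If $\gamma\in N'\setminus(J\cup\alpha^\perp)$, then $\ip\alpha\gamma=1$ and $\ip\mu\gamma\le0$. Thus $\alpha-\gamma$ is a root, which lies in $N$ and is orthogonal to $\nu'$. The same argument works in the other direction.
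\end{proof}

\section{Theta functions attached to faces}\label{secz}

From now on, $\eta$ is a complex parameter.

\begin{Definition}
For the set $J$ of a face, let
\begin{equation}\label{Z}
Z_J(x;v)=\sum_{(\beta_1,\dots,\beta_k)}\ \prod_{i=1}^k\Bigg(
\frac{[\eta][x_{\beta_i}-x_{\beta_{i-1}}+c_i]}{[c_i][x_{\beta_i}-x_{\beta_{i-1}}]}
\prod_{\substack{\gamma\in J_i\\ \ip\gamma{\beta_i}=1}}
\frac{[x_{\beta_i}-x_\gamma+\eta]}{[x_\gamma-x_{\beta_i}]}\Bigg).
\end{equation}
The sum is over all maximal sequences of pairwise orthogonal elements of $J$, and
$$\beta_0=0,\qquad J_i=J\cap\{\beta_1,\dots,\beta_{i-1}\}^\perp,\qquad c_i=(k+1-i)v-|J_i|\eta.$$
In particular, $Z_\emptyset=1$. We also write $\Theta_J=Z_J\prod_{\gamma\in J}[x_\gamma]$.
\end{Definition}

Clearly, $Z_{wJ}(wx;v)=Z_J(x;v)$ for $w\in W$. Most of the apparent poles in \eqref{Z} cancel.

\begin{Proposition}\label{zp}
The following statements hold.
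\begin{enumerate}
\item[(a)] The function $Z_J$ has multiplier $v\sigma-\eta\sum_{\gamma\in J}\gamma$.
\item[(b)] The function $\Theta_J$ is holomorphic in $(x,v,\eta)$ as long as no $[c_i]$ vanishes.
\item[(c)] For $\beta\in J$, the function $\Theta_J$ agrees on the hyperplane $x_\beta=0$ with
$$A_\beta(x)=\Theta_{J\cap\beta^\perp}(x;v)\prod_{\gamma\in J\setminus\beta^\perp}[\eta-x_\gamma].$$
\end{enumerate}
\end{Proposition}

\begin{proof}
We use induction on $k$. The substitution $x\mapsto x-x_\beta\nu'$ replaces $x_\gamma$ by $x_\gamma-x_\beta$ for all $\gamma\in J$. Collecting the terms with $\beta_1=\beta$, we get
\begin{equation}\label{rec}
Z_J(x;v)=\sum_{\beta\in J}\frac{[x_\beta+c_1]}{[c_1][x_\beta]}\,
\frac{A_\beta(x-x_\beta\nu')}{\prod_{\gamma\in J,\,\gamma\neq\beta}[x_\gamma-x_\beta]}.
\end{equation}

Let $\zeta$ be the multiplier of $Z_{J\cap\beta^\perp}$. The term of \eqref{rec} indexed by $\beta$ has multiplier
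$$c_1\beta-\eta\sum_{\gamma\in J,\,\ip\gamma\beta=1}(\gamma-\beta)+\zeta-\ip\zeta{\nu'}\beta.$$
By induction, this agrees with the vector in (a) modulo $\mathbb C\beta$. Both vectors have scalar product $c_1$ with $\nu'$, so they are equal. This proves (a).

For (b), we must rule out poles along $x_\beta=x_\gamma$, where $\beta,\gamma\in J$. No three elements of $J$ lie on an affine line. Hence the terms that are singular along such a hyperplane have simple poles and fall into disjoint pairs $\{\beta,\gamma\}$. The two poles in a pair cancel provided that
$$A_\beta=A_\gamma\qquad\text{on}\quad x_\beta=x_\gamma=0.$$
If $\ip\beta\gamma=0$, this follows by applying (c) to $J\cap\beta^\perp$ and $J\cap\gamma^\perp$, which gives the same expression for both sides. If $\ip\beta\gamma=1$, then the reflection in the root $\beta-\gamma$ preserves $J$, interchanges $\beta$ and $\gamma$, and fixes $x$. This proves (b).

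Finally, only one term of \eqref{rec} is singular along $x_\beta=0$, and it gives (c).
\end{proof}

In type $A$, the set $J$ has the form $\{e_i-e_j\}$, with $i$ and $j$ running through disjoint sets of size $k$. Part (c) is then Korepin's recursion.

\section{The Boltzmann weights}\label{secb}

Let $u$ be a spectral parameter, and put $v_\lambda=u+h_\lambda\eta/2$. We define scalars $\kappa_\lambda$ by
\begin{equation}\label{kappa}
\kappa_\lambda=1\quad\text{if }S_\lambda=\emptyset,\qquad\qquad
\kappa_\lambda=\frac{[v_\lambda-\eta]}{[v_\lambda]}\,\kappa_{\lambda+\alpha}\quad\text{if }\alpha\in S_\lambda.
\end{equation}
All roots of $S_\lambda$ are conjugate under $W_\lambda$, and $\lambda+\alpha$ is an element of $\Lambda_1+\Lambda_2$ that is longer than $\lambda$. Thus $\kappa_\lambda$ is well defined and depends only on the $W$-orbit of $\lambda$.

\begin{Definition}
The Boltzmann weight of a face is
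\begin{equation}\label{B}
B(\pi',\pi\,|\,x,u)=\kappa_\lambda\,
\frac{\prod_{\gamma\in N'\setminus J}[\eta-x_\gamma]}{\prod_{\gamma\in N\setminus J}[x_\gamma]}\;Z_J(x;v_\lambda).
\end{equation}
\end{Definition}

The weight is invariant under the simultaneous action of $W$ on $\pi'$, $\pi$ and $x$. The heights at the four corners of the face are $x$, $x-\eta\mu$, $x-\eta\lambda$ and $x-\eta\nu'$.

For a path $(\mu_1,\dots,\mu_n)$, write $x^{(j)}=x-\eta(\mu_1+\dots+\mu_j)$. Let $\R_j(u)$ act on functions of $x$ and a path in $\Lambda_1\times\dots\times\Lambda_n$ by
\begin{multline*}
(\R_j(u)f)(x;\dots,\nu',\mu',\dots)\\
=\sum_{\substack{(\mu,\nu)\in\Lambda_j\times\Lambda_{j+1}\\ \mu+\nu=\nu'+\mu'}}
B\big((\nu',\mu'),(\mu,\nu)\,|\,x^{(j-1)},u\big)\,f(x;\dots,\mu,\nu,\dots),
\end{multline*}
where the displayed steps are in positions $j$ and $j+1$. The result is a function on the product of orbits with these two factors interchanged. We regard $\R_j(u)$ as a matrix whose entries are functions of $x$.

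\begin{Theorem}[The star-triangle relation]\label{main}
Let $\Lambda_1$, $\Lambda_2$ and $\Lambda_3$ be minuscule orbits of an irreducible simply laced root system. On functions on $\Lambda_1\times\Lambda_2\times\Lambda_3$, we have
\begin{multline}\label{str}
\R_1(u_2-u_3)\R_2(u_1-u_3)\R_1(u_1-u_2)\\
=\R_2(u_1-u_2)\R_1(u_1-u_3)\R_2(u_2-u_3).
\end{multline}
Moreover, the inversion relation $\R_1(-u)\R_1(u)=1$ holds.
\end{Theorem}

The proof rests on three properties of the weights. We suppress $x$ and $u$ from the notation.

\begin{Lemma}\label{prop}
The weights \eqref{B} have the following properties.
\begin{enumerate}
\item[(a)] The function
$$B(\pi',\pi)\,\frac{\prod_{\gamma\in N}[x_\gamma-\eta/2]}{\prod_{\gamma\in N'}[x_\gamma-\eta/2]}$$
has multiplier $u\sigma$.
\item[(b)] The function $B(\pi',\pi)\prod_{\gamma\in N}[x_\gamma]$ is entire in $x$. If $\alpha\in N$, then $B(\pi',\pi)+B(\pi',s_\alpha\pi)$ has no pole along $x_\alpha=0$.
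\item[(c)] If $\alpha\in N'$, then on the hyperplane $x_\alpha=\eta$,
$$B(\pi',\pi)=\begin{cases}B(\pi'_+,\pi_+),&\alpha\in N,\\ 0,&\alpha\notin N.\end{cases}$$
\end{enumerate}
\end{Lemma}

\begin{proof}
By Proposition \ref{zp}(a) and Lemma \ref{comb}(a), the multiplier of $Z_J(x;v_\lambda)$ is
\begin{equation}\label{zm}
u\sigma+\frac\eta2\sum_{\gamma\in(N\cup N')\setminus J}\gamma.
\end{equation}
In the function in (a), each root $\gamma\in(N\cup N')\setminus J$ contributes a further factor with multiplier $-\eta\gamma/2$. This proves (a).

Next, we have
\begin{equation}\label{num}
B(\pi',\pi)\prod_{\gamma\in N}[x_\gamma]=\kappa_\lambda\,\Theta_J(x;v_\lambda)\prod_{\gamma\in N'\setminus J}[\eta-x_\gamma],
\end{equation}
which is entire. Replacing $\pi$ by $s_\alpha\pi$ replaces $N$ by $s_\alpha N$. This changes the sign of $[x_\alpha]$, while the other factors $[x_\gamma]$ keep their values on $x_\alpha=0$. So we must show that the right-hand side of \eqref{num} also keeps its value there. If $\ip{\nu'}\alpha=1$, then $\alpha\in J$ and this is Proposition \ref{zp}(c). If $\ip{\nu'}\alpha=-1$, we interchange the roles of $\pi$ and $s_\alpha\pi$. If $\ip{\nu'}\alpha=0$, then $s_\alpha$ fixes $\pi'$ and we use $W$-invariance. This proves (b).

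The second case of (c) is clear from \eqref{num}. Let $\alpha\in J$, and let $H$ be the hyperplane $x_\alpha=\eta$. On $H$ we have $[\eta-x_\gamma]=[x_{\alpha-\gamma}]$. By Lemma \ref{comb}(c), the quotient of products in \eqref{B} is therefore the same for the two faces. In view of \eqref{kappa}, it remains to prove that
\begin{equation}\label{glue}
Z_J(x;v_\lambda)=\frac{[v_\lambda]}{[v_\lambda-\eta]}\,Z_{J\cap\alpha^\perp}(x;v_{\lambda+\alpha}),\qquad x\in H.
\end{equation}
We use induction on $k$. If $k=1$, then $J=\{\alpha\}$ and
\begin{equation}\label{k1}
Z_J(x;v)=\frac{[\eta][x_\alpha+v-\eta]}{[v-\eta][x_\alpha]},
\end{equation}
so \eqref{glue} holds.

Let $k>1$. By Lemma \ref{comb}(c), the vectors \eqref{zm} for the two faces differ by a multiple of $\alpha$. Thus the two sides of \eqref{glue} have the same quasi-periodicity on $H$. The roots $\beta\in J\setminus\{\alpha\}$ are pairwise independent modulo $\alpha$, since they lie in the affine hyperplane $\ip{\nu'}\cdot=1$ and no three elements of $J$ are collinear. Hence both sides have at most simple poles, along $x_\beta\in\Gamma$. On $x_\beta=0$, Proposition \ref{zp}(c) gives
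\begin{equation}\label{res}
[x_\beta]\,Z_J=[\eta]\,Z_{J\cap\beta^\perp}\prod_{\gamma\in J,\,\ip\gamma\beta=1}\frac{[\eta-x_\gamma]}{[x_\gamma]}.
\end{equation}

If $\ip\alpha\beta=1$, the factor with $\gamma=\alpha$ vanishes on $H$, so neither side of \eqref{glue} has a pole. Suppose that $\ip\alpha\beta=0$. The roots $\gamma$ in \eqref{res} with $\ip\gamma\alpha=1$ are permuted by $\gamma\mapsto\alpha+\beta-\gamma$, which turns $x_\gamma$ into $\eta-x_\gamma$. The product of their factors is thus $1$. The remaining factors are those in \eqref{res} for $J\cap\alpha^\perp$. By the induction hypothesis for the face $(\pi',s_\beta\pi)$, the two sides of \eqref{glue} have the same residue.

The difference of the two sides is therefore holomorphic on $H$. The coefficient of $u$ in its multiplier is $\sigma-\alpha$, a non-zero vector orthogonal to $\alpha$. By Lemma \ref{liou}, the difference vanishes.
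\end{proof}

\begin{Corollary}[The initial condition]
If $\Lambda_1=\Lambda_2$, then $\R_1(0)=1$.
\end{Corollary}

\begin{proof}
If $S_\lambda=\emptyset$, then there is only one path with sum $\lambda$, so $\mu=\nu$ and its weight is $1$. Otherwise, the last factor produced by \eqref{kappa} comes from a path $(\mu,\mu-\alpha)$. For this path $N=\{\alpha\}$, so the factor is $[u]/[u+\eta]$. Thus $\kappa_\lambda$ vanishes at $u=0$.

Taking the scalar product of Lemma \ref{comb}(a) with $\nu'$ gives $c_1=ku+m\eta/2$, where $m$ is the number of roots in $N$ orthogonal to $\nu'$. Any two elements of $N$ are joined by a chain in $N$ whose consecutive differences are roots, since each can be raised to the highest root of $S_\lambda$. Along such a chain, $\ip{\nu'}\gamma$ changes by at most $1$ at each step. Hence $m=0$ forces $J=\emptyset$ or $J=N$, and the latter means that $\pi'=\pi$. Each $c_i$ with $i>1$ is the number $c_1$ of a face with smaller non-empty $J$.

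It follows that at $u=0$ all weights are finite, and that those with $\pi'\neq\pi$ vanish. By Lemma \ref{prop}(a), (b) and Lemma \ref{liou}, the diagonal weights are then constant. By Lemma \ref{prop}(c), they equal $1$.
\end{proof}

\section{Proof of the star-triangle relation}\label{secpf}

In this section $\eta$ is a variable near $0$. The spectral parameters $u_1,\dots,u_n$ are chosen so that $u_1,\dots,u_n,1,\tau$ are linearly independent over $\mathbb Q$, and $u$ is always one of their non-zero differences. Then \eqref{num} is holomorphic in $(x,\eta)$ for small $\eta$.

\subsection{Conditions along a root hyperplane}

Fix a positive root $\alpha$, and write $s=s_\alpha$ and $t=x_\alpha$. Choose a point $y$ with $y_\alpha=0$ and $y_\gamma\notin\Gamma$ for all roots $\gamma\neq\pm\alpha$. We consider functions $f(x;\pi)$ that are germs of holomorphic functions of $(x,\eta)$ at $(y,0)$. Such a function is called \emph{symmetric} if $f(sx;s\pi)=f(x;\pi)$.

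Let $\F(\Lambda_1,\dots,\Lambda_n)$ be the span of the products
\begin{equation}\label{prod}
b_1(x^{(0)};\mu_1)\,b_2(x^{(1)};\mu_2)\dotsm b_n(x^{(n-1)};\mu_n),
\end{equation}
where each $b_j$ is symmetric.

\begin{Lemma}\label{two}
The space $\F(\Lambda_1,\Lambda_2)$ consists of the symmetric functions $f$ such that
\begin{equation}\label{cond}
f(x;\mu,\nu)=f(x;\mu,s\nu)\quad\text{on } t=\eta,\qquad\text{whenever }\ip\mu\alpha=1.
\end{equation}
\end{Lemma}

\begin{proof}
The products \eqref{prod} are symmetric. They satisfy \eqref{cond}, since $s$ fixes $x^{(1)}$ in that situation.

Conversely, let $f$ be symmetric and satisfy \eqref{cond}. Then $f(x;\mu,\nu)-f(x;\mu,s\nu)$ vanishes on $x^{(1)}_\alpha=0$ for every $\mu$. This is \eqref{cond} if $\ip\mu\alpha=1$, its mirror image if $\ip\mu\alpha=-1$, and symmetry if $\ip\mu\alpha=0$. Thus, for $\nu$ in a given $s$-orbit, we may write
$$f(x;\mu,\nu)=a(x;\mu)+a'(x;\mu)\ip\nu\alpha x^{(1)}_\alpha$$
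with $a$ and $a'$ holomorphic and symmetric. This expresses $f$ as a sum of products \eqref{prod}.
\end{proof}

\begin{Lemma}\label{pres}
The operator $\R_j(u)$ maps $\F(\dots,\Lambda_j,\Lambda_{j+1},\dots)$ into $\F(\dots,\Lambda_{j+1},\Lambda_j,\dots)$.
\end{Lemma}

\begin{proof}
The operator commutes with all factors of \eqref{prod} except $b_j$ and $b_{j+1}$, so we may assume that $n=2$. Let $f$ be as in Lemma \ref{two}. Then $\R_1f$ is invariant under $s$. The only pole of the weights near $(y,0)$ is a simple pole along $t=0$. Since $f(x;\pi)=f(x;s\pi)$ there, $\R_1f$ is holomorphic by Lemma \ref{prop}(b).

It remains to verify \eqref{cond}, that is, $(\R_1f)(\pi')=(\R_1f)(\pi'_+)$ on $t=\eta$ when $\alpha\in N'$. By Lemma \ref{prop}(c), only paths $\pi$ with $\alpha\in N$ contribute to the left-hand side. The map $\pi\mapsto\pi_+$ is a bijection from these to all paths with sum $\lambda+\alpha$, because $\ip{\lambda+\alpha}\alpha=2$. Corresponding terms are equal by Lemma \ref{prop}(c) and \eqref{cond}.
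\end{proof}

We need generators for these spaces. Call a function of $(x;\mu)$ \emph{elementary} if it is the indicator of an $s$-orbit of weights, or $\ip\mu\alpha x_\alpha$ times the indicator of an orbit with two elements. Every symmetric $b_j$ is a combination of elementary functions, with coefficients that are $s$-invariant functions of the base point. For $j>1$, such a coefficient can be absorbed into $b_{j-1}$. Hence $\F(\Lambda_1,\dots,\Lambda_n)$ is generated, over the $s$-invariant germs in $(x,\eta)$, by the products \eqref{prod} with elementary factors.

These products are the columns of a square matrix $\Phi$, with rows indexed by paths. At $\eta=0$, it is a tensor product of $n$ block diagonal matrices, with blocks $(1)$ and
$$\begin{pmatrix}t&1\\-t&1\end{pmatrix}
=\begin{pmatrix}t&0\\0&1\end{pmatrix}
\begin{pmatrix}1&1/t\\0&1\end{pmatrix}
\begin{pmatrix}2&0\\-t&1\end{pmatrix}.$$
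Consequently,
\begin{equation}\label{phi}
\Phi|_{\eta=0}=D\,e^{\mathsf E/t}\,U.
\end{equation}
Here $U$ and $U^{-1}$ are holomorphic. The matrix $D$ is diagonal, with one factor $t$ for each step satisfying $\ip{\mu_j}\alpha=1$. The matrix $\mathsf E$ sends a path to the sum of all paths obtained by adding $\alpha$ to one step with $\ip{\mu_j}\alpha=-1$.

\subsection{The vanishing argument}

Attach the label $i$ to the orbit $\Lambda_i$. Consider compositions of operators $\R_j$ in which the operator that changes adjacent labels $(i,l)$ into $(l,i)$ has spectral parameter $u_i-u_l$. Both assertions of Theorem \ref{main} follow, by analytic continuation, from the next result.

\begin{Proposition}
Two such compositions that produce the same permutation of the labels are equal.
\end{Proposition}

\begin{proof}
Let $Y$ be their difference. It preserves the sum of a path. We first find its quasi-periodicity. Let $G$ be the diagonal matrix with entries
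$$G_\pi=\prod_{j=1}^n\ \prod_{\gamma>0,\,\ip{\mu_j}\gamma=1}[x^{(j-1)}_\gamma-\eta/2].$$
We use the same letters $G$, $\Phi$, $D$ and $\mathsf E$ for every order of the orbits. When $n=2$, the positive roots not orthogonal to $\lambda$ contribute a factor depending only on $\lambda$, and the others contribute $\pm\prod_{\gamma\in N}[x_\gamma-\eta/2]$. For general $n$, the operator $\R_j$ does not change the factors of $G_\pi$ belonging to the other steps. Since
$$(u_i-u_l)\sigma=u_i(\mu-\mu')+u_l(\nu-\nu'),$$
Lemma \ref{prop}(a) shows that the entry $(\pi',\pi)$ of $G^{-1}YG$ has multiplier
\begin{equation}\label{ym}
\sum_{i=1}^nu_i(\mu_i-\mu_i'),
\end{equation}
where $\mu_i$ and $\mu_i'$ are the steps with label $i$ in $\pi$ and $\pi'$.

Suppose that $Y\neq0$, and write $Y=\eta^mY_0+O(\eta^{m+1})$ with $Y_0\neq0$. The entries of $Y_0$ are meromorphic in $x$, with poles at most along $x_\gamma\in\Gamma$, $\gamma\in R$. With $G_0=G|_{\eta=0}$, the entries of $G_0^{-1}Y_0G_0$ have the multipliers \eqref{ym}.

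Fix $\alpha$ and $y$ as above. By Lemma \ref{pres}, $\Phi^{-1}Y\Phi$ is holomorphic at $(y,0)$. It is divisible by $\eta^m$, since $\Phi|_{\eta=0}$ is invertible for $t\neq0$. Put $X=D^{-1}Y_0D$. Dividing by $\eta^m$ and using \eqref{phi}, we find that
$$e^{-\mathsf E/t}Xe^{\mathsf E/t}=X+\frac{X\mathsf E-\mathsf EX}t+\dotsb$$
is holomorphic at $y$. The term of degree $r$ in $\mathsf E$ increases the sum of a path by $r\alpha$. Different terms thus occupy different matrix entries, and each is holomorphic. In particular,
\begin{equation}\label{comm}
X\text{ is holomorphic at }y,\qquad X\mathsf E=\mathsf EX\quad\text{on }t=0.
\end{equation}

Near $y$, the matrices $G_0$ and $D$ differ by an invertible diagonal factor. As $\alpha$ is arbitrary, $G_0^{-1}Y_0G_0$ is entire. By Lemma \ref{liou} and \eqref{ym}, its entries vanish unless $\mu_i'=\mu_i$ for all $i$, and the remaining entries are constants $C(\mu_1,\dots,\mu_n)$. The entries of $G_0$ and $D$ do not depend on the order of the steps, so $X=Y_0=G_0^{-1}Y_0G_0$.

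The second statement in \eqref{comm} now says that $C$ is unchanged when a single $\mu_i$ is replaced by $s_\alpha\mu_i$. This holds for every root, so $C$ does not depend on the path. If all steps are dominant, then $N=\emptyset$ in every face that occurs, and both compositions have the entry $1$. Hence $C=0$, which contradicts $Y_0\neq0$.
\end{proof}

\section{Special cases and restricted models}\label{secex}

\subsection{Weights of type $A$}

Let $R=A_{n-1}$. If both orbits consist of the weights $e_i$ of the vector representation, the weights different from $1$ are
$$\frac{[\eta][x_\alpha+u]}{[u+\eta][x_\alpha]},\qquad \frac{[u][x_\alpha-\eta]}{[u+\eta][x_\alpha]},$$
where $N'=\{\alpha\}$. These are the familiar weights of \cite{B,JMO}.

If instead $\Lambda_2=-\Lambda_1$, then the faces with $\lambda=0$ are given by $\pi=(e_i,-e_i)$ and $\pi'=(-e_j,e_j)$. With $v=u+n\eta/2$, we obtain
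$$B(\pi',\pi)=\frac{[x_i-x_j-\eta+v]}{[v][x_i-x_j-\eta]}\,
\frac{\prod_{l}[x_l-x_j-\eta]}{\prod_{l\neq i}[x_l-x_i]}.$$
Up to diagonal factors, this is the Frobenius matrix \eqref{frob} with $y_j=x_j+\eta$.

\subsection{Weights of type $E_6$ and $E_7$}

The root system $E_6$ has two minuscule orbits $\pm\Lambda$, with $27$ elements each, and $E_7$ has one, with $56$ elements. The cases with $S_\lambda\neq\emptyset$ are listed below. The fourth column is the number of paths with sum $\lambda$.
$$\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c|c|c}
R&\Lambda_2&S_\lambda&\text{paths}&v_\lambda&\kappa_\lambda\\ \hline
E_6,\,E_7&\Lambda_1&A_1&2&u+\eta&\dfrac{[u]}{[u+\eta]}\\
E_6&\Lambda_1&D_5&10&u+4\eta&\dfrac{[u][u+3\eta]}{[u+\eta][u+4\eta]}\\
E_6&-\Lambda_1&A_5&6&u+3\eta&\dfrac{[u+2\eta]}{[u+3\eta]}\\
E_6&-\Lambda_1&E_6&27&u+6\eta&\dfrac{[u+2\eta][u+5\eta]}{[u+3\eta][u+6\eta]}\\
E_7&\Lambda_1&D_6&12&u+5\eta&\dfrac{[u][u+4\eta]}{[u+\eta][u+5\eta]}\\
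E_7&\Lambda_1&E_7&56&u+9\eta&\dfrac{[u][u+4\eta][u+8\eta]}{[u+\eta][u+5\eta][u+9\eta]}
\end{array}$$

The form of $Z_J$ is determined by $k=\ip\sigma\sigma/2$. It is $1$ for $k=0$, and it is given by \eqref{k1} for $k=1$. For $k=2$, the set $J$ consists of the roots $\beta$ for which $\beta^*=\sigma-\beta$ is a root. There are $8$ of them for $E_6$ and $10$ for $E_7$, and
\begin{multline*}
Z_J(x;v)=\frac{[\eta]^2}{[2v-|J|\eta][v-\eta]}\\
\times\sum_{\beta\in J}\frac{[x_\beta+2v-|J|\eta][x_{\beta^*}-x_\beta+v-\eta]}{[x_\beta][x_{\beta^*}-x_\beta]}
\prod_{\gamma\in J\setminus\{\beta,\beta^*\}}\frac{[x_\beta-x_\gamma+\eta]}{[x_\gamma-x_\beta]}.
\end{multline*}
The case $k=3$ occurs only for $E_7$, when $\lambda=0$ and $\pi'=\pi$. Then $|J|=27$, the sum \eqref{Z} has $270$ terms, and $(c_1,c_2,c_3)=(3u,\,2u+8\eta,\,u+8\eta)$.

\begin{Remark}
Since $Z_J=O(\eta^k)$, only faces with $k\le1$ contribute to first order in $\eta$. Let $\omega_1$ and $\omega_2$ be the dominant elements of the two orbits. Modulo $\eta^2$, the entries of $G^{-1}\R_1(u)G$ with $\sigma=0$ and $\sigma=\alpha\in R$ are
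$$1+\eta\big(\ip\mu\nu-\ip{\omega_1}{\omega_2}\big)\frac{[u]'}{[u]}
\qquad\text{and}\qquad
\pm\eta\,\frac{[0]'[x_\alpha+u]}{[x_\alpha][u]},$$
respectively. These are the functions that make up Felder's classical dynamical $r$-matrix for the root system $R$ \cite{Fe}.
\end{Remark}

\subsection{Restricted models}

Let $h$ be the Coxeter number of $R$, let $\rho$ be half the sum of the positive roots, and let $\ell$ be a positive integer. Call $a\in P$ \emph{admissible} if it is dominant of level at most $\ell$, that is, if
$$0<\ip{a+\rho}\gamma<\ell+h\qquad\text{for all positive roots }\gamma.$$
We specialize $\eta=1/(\ell+h)$ and $x=-\eta(a+\rho)$, so that a step $\mu$ leads from $a$ to $a+\mu$.

\begin{Corollary}[Restricted models]
For generic spectral parameters, the weights of faces with four admissible corners are finite. The star-triangle and inversion relations remain valid when all heights, including those summed over, are required to be admissible.
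\end{Corollary}

\begin{proof}
Consider the paths with two or three steps between two fixed admissible heights. Every face that occurs begins or ends at one of these heights. For $\gamma\in R_\lambda$, the value of $x_\gamma$ is the same at the beginning and the end of the face, so $[x_\gamma]\neq0$. By \eqref{num}, all weights involved are finite, and Theorem \ref{main} applies.

It is now enough to show that the operators $\R_j$ preserve the functions supported on admissible paths. Suppose that $a$, $a+\mu$ and $a+\lambda$ are admissible, but $a+\nu'$ is not. Since $\nu'$ is minuscule, there is a root $\gamma$ with $\ip{\nu'}\gamma=1$ and $\ip{a+\rho+\nu'}\gamma\in(\ell+h)\mathbb Z$. The admissibility of $a+\lambda$ forces $\ip{\mu'}\gamma=-1$, and that of $a+\mu$ forces $\ip\mu\gamma\neq1$. Thus $\gamma\in N'\setminus J$ and $\eta-x_\gamma\in\mathbb Z$, so the weight vanishes by \eqref{num}.
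\end{proof}

In particular, for every $\ell$ we obtain elliptic face models whose heights are the dominant weights of level $\ell$ of $E_6^{(1)}$ or $E_7^{(1)}$. By Baxter's standard argument, their row transfer matrices commute.

\begin{thebibliography}{JKMO}

\bibitem[AO]{AO} M. Aganagic and A. Okounkov, \emph{Elliptic stable envelopes}, J. Amer. Math. Soc. 34 (2021), 79--133.

\bibitem[ABF]{ABF} G. E. Andrews, R. J. Baxter and P. J. Forrester, \emph{Eight-vertex SOS model and generalized Rogers--Ramanujan-type identities}, J. Stat. Phys. 35 (1984), 193--266.

\bibitem[B]{B} R. J. Baxter, \emph{Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain II}, Ann. Physics 76 (1973), 25--47.

\bibitem[BF]{BF} R. Bezrukavnikov and M. Finkelberg, \emph{Equivariant Satake category and Kostant--Whittaker reduction}, Mosc. Math. J. 8 (2008), 39--72.

\bibitem[Fe]{Fe} G. Felder, \emph{Conformal field theory and integrable systems associated to elliptic curves}, Proc. ICM Z\"urich 1994, Birkh\"auser, 1995, 1247--1255.

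\bibitem[FV]{FV} G. Felder and A. Varchenko, \emph{Resonance relations for solutions of the elliptic QKZB equations, fusion rules, and eigenvectors of transfer matrices of restricted interaction-round-a-face models}, Commun. Contemp. Math. 1 (1999), 335--403.

\bibitem[FR]{FR} I. B. Frenkel and N. Yu. Reshetikhin, \emph{Quantum affine algebras and holonomic difference equations}, Comm. Math. Phys. 146 (1992), 1--60.

\bibitem[FT]{FT} I. B. Frenkel and V. G. Turaev, \emph{Elliptic solutions of the Yang--Baxter equation and modular hypergeometric functions}, The Arnold--Gelfand Mathematical Seminars, Birkh\"auser, 1997, 171--204.

\bibitem[Fr]{Fr} G. Frobenius, \emph{\"Uber die elliptischen Functionen zweiter Art}, J. Reine Angew. Math. 93 (1882), 53--68.

\bibitem[GKV]{GKV} V. Ginzburg, M. Kapranov and E. Vasserot, \emph{Residue construction of Hecke algebras}, Adv. Math. 128 (1997), 1--19.

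\bibitem[H]{H} K. Hasegawa, \emph{Ruijsenaars' commuting difference operators as commuting transfer matrices}, Comm. Math. Phys. 187 (1997), 289--325.

\bibitem[JKOS]{JKOS} M. Jimbo, H. Konno, S. Odake and J. Shiraishi, \emph{Quasi-Hopf twistors for elliptic quantum groups}, Transform. Groups 4 (1999), 303--327.

\bibitem[JKMO]{JKMO} M. Jimbo, A. Kuniba, T. Miwa and M. Okado, \emph{The $A_n^{(1)}$ face models}, Comm. Math. Phys. 119 (1988), 543--565.

\bibitem[JMO]{JMO} M. Jimbo, T. Miwa and M. Okado, \emph{Solvable lattice models related to the vector representation of classical simple Lie algebras}, Comm. Math. Phys. 116 (1988), 507--525.

\bibitem[Ko]{Ko} V. E. Korepin, \emph{Calculation of norms of Bethe wave functions}, Comm. Math. Phys. 86 (1982), 391--418.

\bibitem[Ku]{Ku} A. Kuniba, \emph{Exact solution of solid-on-solid models for twisted affine Lie algebras $A^{(2)}_{2n-1}$ and $A^{(2)}_{2n}$}, Nuclear Phys. B 355 (1991), 801--821.

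\bibitem[KS]{KS} A. Kuniba and J. Suzuki, \emph{Exactly solvable $G_2^{(1)}$ solid-on-solid models}, Phys. Lett. A 160 (1991), 216--222.

\bibitem[PRS]{PRS} S. Pakuliak, V. Rubtsov and A. Silantyev, \emph{The SOS model partition function and the elliptic weight functions}, J. Phys. A 41 (2008), 295204.

\bibitem[R]{R} H. Rosengren, \emph{An Izergin--Korepin-type identity for the 8VSOS model, with applications to alternating sign matrices}, Adv. in Appl. Math. 43 (2009), 137--155.

\bibitem[RS]{RS} H. Rosengren and M. Schlosser, \emph{Elliptic determinant evaluations and the Macdonald identities for affine root systems}, Compos. Math. 142 (2006), 937--961.

\bibitem[T]{T} C. Teleman, \emph{Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve}, Invent. Math. 134 (1998), 1--57.

\bibitem[ZGB]{ZGB} R. B. Zhang, M. D. Gould and A. J. Bracken, \emph{From representations of the braid group to solutions of the Yang--Baxter equation}, Nuclear Phys. B 354 (1991), 625--652.

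\end{thebibliography}

\end{document}
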